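# Cyclic subspace codes in prime degree: a disproof of the Trautmann–Manganiello–Braun–Rosenthal conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trautmann, Manganiello, Braun and Rosenthal conjectured that $\mathbb F_{q^n}$ contains a cyclic subspace code of dimension $k$ and distance $2k-2$ whenever $2k\le n$. We show that this fails by an unbounded margin. For every $t$, if $n$ is a large prime and $q$ exceeds a fixed power of $n$, then every cyclic subspace code in $\mathbb F_{q^n}$ has distance less than $n-t$. We deduce this from a structure theorem for linear sets of rank $n$ in $\mathrm{PG}(1,q^n)$. The same theorem shows that, in this range, every scattered polynomial is a quotient of two linearized polynomials of bounded degree.

## 1. Introduction

Put $L=\mathbb F_{q^n}$. A *subspace code* of dimension $k$ is a set of at least two $k$-dimensional $\mathbb F_q$-subspaces of $L$, with distance $d(U,V)=2k-2\dim(U\cap V)$. It is *cyclic* if it is invariant under multiplication by $L^*$. An orbit of size $(q^n-1)/(q-1)$ is *optimal* if its minimum distance is $2k-2$, and *quasi-optimal* if it is $2k-4$. The optimal orbits are exactly the orbits of Sidon spaces [13].

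**Conjecture** ([14], in the form of [13]). For every $q$ and every $2\le k\le n/2$, there is a cyclic code of dimension $k$, size $(q^n-1)/(q-1)$ and minimum distance $2k-2$.

### Previous results

- Roth, Raviv and Tamo [13] proved the conjecture for even $n$ and $q\ge3$. For all $q$, they proved it when $k$ is at most a divisor of $n$ smaller than $n/2$, and when $k\le (n-2)/4$.
- A theorem of Bachoc, Serra and Zémor [1] shows that $2k\le n$ is necessary when $k\ge3$.
- The conjecture fails for $(n,k,q)=(8,4,2)$ [7]. I know of no earlier counterexample with $q>2$ or with $n>2k$.
- Castello, Gluesing-Luerssen, Polverino and Zullo [4] constructed quasi-optimal codes for all $q$, all even $n$ and all $3\le k\le n/2$. They asked about existence for odd $n$ [4, §9].

### New results

**Theorem 1.** For every integer $t\ge1$ there is a constant $C$ with the following property. Let $n>C$ be prime and let $q\ge n^C$ be a prime power.

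1. If $U\subset L$ is an $\mathbb F_q$-subspace with $|2\dim U-n|\le t$, then $\dim(U\cap cU)>t$ for at least $q^{n-C}$ elements $c\in L\setminus\mathbb F_q$.
2. Every cyclic subspace code in $L$ has minimum distance less than $n-t$.

Taking $t=3$ and $k=(n-1)/2$ disproves the conjecture for every large prime $n$, in every characteristic. Taking $t=5$ shows that the existence theorem of [4] does not extend to odd $n$. The conjecture remains false if the distance is weakened to $2k-c_1$ and the range to $k\le n/2-c_2$, for any constants $c_1,c_2$. In contrast, distance $n-2$ is attained for every even $n\ge 4$ and every $q\geq 3$.

Theorem 1 follows from a result on arbitrary linear sets. For an $\mathbb F_q$-subspace $E\subset L^2$, the *weight* of a point $Lv\in\mathrm{PG}(1,L)$ is $\dim_{\mathbb F_q}(E\cap Lv)$. For a generator $\sigma$ of $\mathrm{Gal}(L/\mathbb F_q)$, a *$\sigma$-polynomial* of degree $d$ is an expression $\sum_{i=0}^d c_i\sigma^i$ with $c_i\in L$ and $c_d\ne0$. Its kernel on $L$ has dimension at most $d$ (see [4, §6]).

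**Theorem 2.** For every integer $j\ge1$ there is a constant $C$ with the following property. Let $n>C$ be prime and let $q\ge n^C$. Let $E\subset L^2$ be an $n$-dimensional $\mathbb F_q$-subspace with no point of weight greater than $3n/4$. Then at least one of the following holds.

- **(a)** At least $q^{n-C}$ points have weight at least $j$.
- **(b)** There are a generator $\sigma$ and $\sigma$-polynomials $P,Q$ of degree at most $C$, not both zero, such that $P(y)=Q(x)$ for all $(x,y)\in E$.

Conversely, (b) implies that all points but at most one have weight at most $C$. Indeed, $c\mapsto P(cy)-Q(cx)$ is the zero $\sigma$-polynomial for at most one point $L(x,y)$.

Applying Theorem 2 to the graph of a linear map gives the following.

**Corollary 3.** For every $\ell$ there is $C$ with the following property. Let $n>C$ be prime and $q\ge n^C$. If $f:L\to L$ is $\mathbb F_q$-linear and $\dim\ker(f+c\,\mathrm{id})\le\ell$ for all $c\in L$, then $P\circ f=Q$ for some generator $\sigma$ and some $\sigma$-polynomials $P\neq0$ and $Q$ of degree at most $C$.

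The case $\ell=1$ is that of scattered polynomials. The corresponding linear sets have been classified for $n\le5$; see [11] and its references. The theory of exceptional scattered polynomials [2] assumes that the degree is small compared with $n$. In Corollary 3, a degree bound is the conclusion.

The constants are not made explicit. The results do not cover small $q$ or odd composite $n$.

### Outline

As in [2] and [12], we obtain rational points by finding an absolutely irreducible variety over $\mathbb F_q$. Here it must lie in the locus where $M+\mathrm{diag}(\alpha)$ has corank at least $j$, for a Dickson matrix $M$.

Section 3 shows that a variety defined over $L$ suffices, provided that it dominates many coordinate subspaces. Section 4 constructs one when certain diagonal entries of $(M+\mathrm{diag}(\alpha))^{-1}$ vary independently of the off-diagonal entries. Section 5, the main step, proves this independence unless the inverse has large blocks of bounded rank. Section 6 shows that the resulting low-rank cuts of $M$ force (b).

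## 2. Preliminaries

**Proof of Theorem 1 from Theorem 2.** We use the linear set of $U\times U$, as in [4].

For part 1, pass to a subspace so that $k=\dim U$ satisfies $n-t\le 2k\le n$. Extend $U\times U$ to an $n$-dimensional space $E$. This raises each weight by at most $t$, so all weights are at most $k+t\le3n/4$ for large $n$.

Apply Theorem 2 with $j=2t+1$, and let $C$ be its constant. In case (b), both $P$ and $Q$ vanish on $U$. Then $k\le C$, which is false for large $n$. So (a) holds. The weight of $L(1,c)$ in $U\times U$ is $\dim(U\cap cU)$ for $c\ne0$. Discarding the $q+1$ points of $\mathrm{PG}(1,q)$ and enlarging $C$ proves part 1.

For part 2, if $|2k-n|>t$, the distance is at most $2\min(k,n-k)<n-t$. Otherwise take a codeword $U$ and an element $c$ from part 1. Since $\mathbb F_q(c)=L$, we have $cU\ne U$. Moreover $d(U,cU)\le 2k-2t-2<n-t$. ∎

The rest of the paper proves Theorem 2. Since $|E|=q^n$, some point has weight zero. The theorem is invariant under $\mathrm{GL}_2(L)$, so we may assume that $E$ is the graph of a map
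$$f(u)=\sum_{i\in\mathbb Z_n}f_iu^{q^i}.$$
We write $f+c$ for $f+c\,\mathrm{id}$.

The *Dickson matrix* of $f$ is $M=(f_{y-x}^{q^x})_{x,y\in\mathbb Z_n}$. It satisfies
$$f(u)^{q^x}=\sum_yM_{xy}u^{q^y},\qquad M_{x+1,y+1}=M_{xy}^q. \tag{1}$$
The second identity characterizes Dickson matrices. The first shows that $\operatorname{rk}M=\operatorname{rk}f$.

Write $M+\alpha$ for $M+\mathrm{diag}(\alpha)$. In affine space over $\overline{\mathbb F}_q$, put
$$D_j=\{\alpha\in\mathbb A^n:\operatorname{corank}(M+\alpha)\ge j\}.$$
This set is stable under the map $F$ given by $(F\alpha)_{x+1}=\alpha_x^q$. If $(w_i)$ is a basis of $L/\mathbb F_q$, the substitution $\alpha_x=\sum_i t_iw_i^{q^x}$ turns $F$ into the usual Frobenius $t_i\mapsto t_i^q$. The fixed points of $F$ in $D_j$ are the vectors $(c^{q^x})_x$ with $c\in L$ and $\dim\ker(f+c)\ge j$. Each gives a point $L(1,-c)$ of weight at least $j$.

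Now regard the $\alpha_x$ as indeterminates, and put
$$K=\overline{\mathbb F}_q(\alpha_x:x\in\mathbb Z_n),\qquad G=(M+\alpha)^{-1},\qquad \partial_z=\partial/\partial\alpha_z .$$
Then
$$\partial_zG_{xy}=-G_{xz}G_{zy}. \tag{2}$$

For $J\subset\mathbb Z_n$, define the *cut rank* $\lambda(J)=\operatorname{rk}M_{J,J^c}$. The next lemma is a standard matrix form of Menger's theorem.

**Lemma 4.** If $A,B\subset\mathbb Z_n$ are disjoint, then $\operatorname{rk}G_{A,B}=\min\{\lambda(J):A\subset J\subset B^c\}$.

*Proof.* Let $Z=(A\cup B)^c$. Multiplication by $G$ identifies the kernel of $G_{A,B}$ with that of $(M+\alpha)_{B^c,A^c}$. Hence
$$\operatorname{rk}G_{A,B}=\operatorname{rk}(M+\alpha)_{A\cup Z,\,B\cup Z}-|Z|.$$
If $Z$ is empty, we are done.

Suppose one entry of a matrix is transcendental over the others. Its rank is then one more than the smaller of the two ranks obtained by deleting the row, or the column, of that entry. Applied at $(z,z)$ with $z\in Z$, this gives
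$$\operatorname{rk}G_{A,B}=\min\big(\operatorname{rk}G_{A\cup\{z\},B},\ \operatorname{rk}G_{A,B\cup\{z\}}\big).$$
Induct on $|Z|$. ∎

## 3. Descent from $L$ to $\mathbb F_q$

The degree of a closed set means the sum of the degrees of its geometric components. We use the Bézout inequality $\deg(V\cap W)\le\deg V\deg W$ [9].

If $V$ is defined by polynomials of degree at most $d$, its components of codimension at most $\mu$ have total degree at most $d^\mu$. This is because they are also components of the zero set of $\mu$ generic linear combinations of the equations.

Say that $T\subset\mathbb Z_n$ is *good* for an irreducible $Y\subset\mathbb A^n$ if the projection of $Y$ to the coordinates outside $T$ is dominant.

**Proposition 5.** Let $\mu\ge1$ and $\varepsilon>0$. Let $Y\subset D_j$ be closed, irreducible and $F^n$-stable. Suppose that at least $\varepsilon\binom n\mu$ sets of size $\mu\le n$ are good for $Y$. If $n$ is prime and $\varepsilon n>\mu^{\mu2^\mu}$, then $Y$ lies in an irreducible $F$-stable closed set $Y^*\subset D_j$ of degree at most $n^{\mu2^\mu}$.

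*Proof.* Let $Z_0$ be the union of the components of $D_j$ of codimension at most $\mu$. Let $Z_{i+1}$ be the union of the pairwise intersections of distinct components of $Z_i$. Each $Z_i$ is $F$-stable, and
$$\dim Z_i\le n-i,\qquad \deg Z_i\le n^{\mu2^i}.$$

Since $\dim Y\ge n-\mu$, there is $i\le\mu$ with $Y\subset Z_i$ and $Y\not\subset Z_{i+1}$. So $Y$ lies in a unique component $Y^*$ of $Z_i$. By uniqueness, $F^nY^*=Y^*$.

Fix $T$ of size $\mu$. Let $Z_h^T\subset\mathbb A^\mu$ be the generic fibre of $Z_h$ over the coordinates outside $T$. Its irreducible components over the function field correspond to the components of $Z_h$ for which $T$ is good.

The fibre $Z_0^T$ equals the generic fibre of $D_j$. It is defined by minors, which have degree at most one in each of the $\mu$ variables. Thus $\deg Z_0^T\le\mu^\mu$. Also, $Z_{h+1}^T$ is the union of the pairwise intersections of distinct components of $Z_h^T$. Hence $\deg Z_i^T\le\mu^{\mu2^\mu}$, and $T$ is good for at most this many components of $Z_i$.

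Suppose that $FY^*\ne Y^*$. As $n$ is prime, the components $F^xY^*$, for $x\in\mathbb Z_n$, are distinct. If $T$ is good for $Y$, then $T+x$ is good for $F^xY^*$. Double counting gives $\varepsilon n\le\mu^{\mu2^\mu}$, a contradiction. ∎

## 4. A variety defined over $L$

**Lemma 6.** For every $j$ there is $s=s(j)$ with the following property. Let $H$ be a square matrix over any field, indexed by a set $S$ of size $s$. Then there are $S'\subset S$ and a diagonal matrix $\phi$ over the same field such that $H_{S',S'}-\phi$ has corank at least $j$.

*Proof.* Call the field $\Bbbk$. We first show that for $j,c\ge0$ there is $s(j,c)$ with the following property. If $|S|=s(j,c)$ and $V\subset(\Bbbk^2)^S$ has dimension at least $|S|-c$, then there are lines $\ell_i\subset\Bbbk^2$ with $\dim(V\cap\prod_i\ell_i)\ge j$.

Take $s(0,c)=0$. To pass from $j$ to $j+1$, let $S=S_1\sqcup S_2$, where $|S_1|=c+j+1$ and $|S_2|=s(j,c+|S_1|)$.

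The vectors of $V$ vanishing on $S_1$ form a space of dimension at least $|S_2|-c-|S_1|$. By induction, there are lines $\ell_i$ for $i\in S_2$ and a $j$-dimensional space $V_0$ of such vectors whose coordinates on $S_2$ lie in these lines.

The space $\{v\in V:v_i\in\ell_i\text{ for }i\in S_2\}$ has dimension at least $|S_1|-c=j+1$. Choose $v$ in it outside $V_0$. For $i\in S_1$, choose $\ell_i\ni v_i$. Then $V_0+\Bbbk v\subset\prod_i\ell_i$, which completes the induction.

Now take $s=s(j,0)$ and $V=\{(u_i,(Hu)_i)_i:u\in\Bbbk^S\}$. Let $S'$ be the set of $i$ for which $\ell_i$ has the form $\Bbbk(1,\phi_i)$. Every $u$ arising from $V\cap\prod_i\ell_i$ is supported on $S'$ and is killed by $H_{S',S'}-\phi$. ∎

Call $S\subset\mathbb Z_n$ *$\varepsilon$-free* if, for every matrix $(\theta_{lm})_{l,m\in S}$ over $K$ with some $\theta_{ii}\ne0$, we have
$$\sum_{l,m\in S}\theta_{lm}G_{lz}G_{zm}\ne0$$
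for at least $\varepsilon n$ indices $z\notin S$.

**Proposition 7.** Fix $j\ge1$ and $0<\varepsilon<1$, and let $s=s(j)$. There is $C$ such that, if $n>C$ is prime, $q\ge n^C$, and there is an $\varepsilon$-free set of size $s$, then (a) holds.

*Proof.* Let $S$ be such a set, and let $H$ be $G_{S,S}$ with its diagonal replaced by zeros. Apply Lemma 6 over the field generated by $L$ and the entries of $H$. This gives $S'$ and $\phi$. Put $\mu=|S'|$, and put $\eta_i=G_{ii}+\phi_i$ for $i\in S'$.

By the chain rule, $\partial_z\phi_i$ is a linear combination of the $\partial_zG_{lm}$ with $l\ne m$, with coefficients independent of $z$. So, by (2) and freeness, every nontrivial linear combination of the rows of
$$(\partial_z\eta_i)_{i\in S',\ z\notin S}$$
has at least $\varepsilon n$ nonzero entries. In particular, $\eta_i\ne0$. Choosing independent columns one at a time, we find at least $\varepsilon^\mu\binom n\mu$ sets $T$ of $\mu$ columns with nonzero determinant.

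Define
$$\alpha'_i=\alpha_i-\eta_i^{-1}\quad(i\in S'),\qquad \alpha'_x=\alpha_x\quad(x\notin S').$$
Let $u$ lie in the kernel of $H_{S',S'}-\phi$, and extend it by zeros. Then $(Gu)_i=\eta_iu_i$ for $i\in S'$, so $(M+\alpha')Gu=0$.

Thus $\alpha\mapsto\alpha'$ is a rational map into $D_j$, defined over $L$. The closure $Y$ of its image is irreducible and $F^n$-stable.

For $T$ as above, the Jacobian of $(\alpha'_x)_{x\notin T}$ with respect to $(\alpha_z)_{z\notin S'}$ is block triangular. Its diagonal blocks are an identity matrix and $(\eta_i^{-2}\partial_z\eta_i)_{i\in S',z\in T}$. It is nonsingular, so $T$ is good for $Y$.

For large $n$, Proposition 5 gives an irreducible $F$-stable $Y^*\subset D_j$ of dimension $m\ge n-s$ and degree $\delta\le n^{s2^s}$.

Cafure and Matera [3] proved the following. If an absolutely irreducible affine $\mathbb F_q$-variety has dimension $m>0$ and degree $\delta$, and $q>2(m+1)\delta^2$, then its number of rational points differs from $q^m$ by at most
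$$(\delta-1)(\delta-2)q^{m-1/2}+5\delta^{13/3}q^{m-1}.$$
So, for $C$ large, $Y^*$ contains at least $q^m/2\ge q^{n-C}$ fixed points of $F$. ∎

## 5. Independence of the diagonal entries

This section uses only identity (2), so we work abstractly. Let $K$ be an infinite field, and let $X$ be a set with an ultrafilter $\mathcal U$. "Almost all" refers to $\mathcal U$.

Let $\mathcal F_d$ be the $d$-fold iterated ultrapower of $K$. It is the field of functions $X^d\to K$ modulo those that vanish for almost all $x_1$, for almost all $x_2$, …, for almost all $x_d$, with the quantifiers in this order. Put $\mathcal F=\mathcal F_1$. Tensor products are over $K$ unless indicated. We use two elementary facts.

**(F1)** The natural map $\mathcal F^{\otimes d}\to\mathcal F_d$ is injective. To see this, write a tensor with independent last factors and induct. Consequently, whether a finite sum of products of one-variable functions vanishes almost everywhere does not depend on the order of the quantifiers.

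**(F2)** Elements $w_1,\dots,w_d\in\mathcal F$ are $K$-independent if and only if $\det(w_i(x_h))\neq0$ in $\mathcal F_d$. This follows by induction, expanding along the last variable. In characteristic $p$, independent elements therefore have independent $p$-th powers. So $\mathcal F/K$ is separable.

Put $\mathcal R=\mathcal F\otimes\mathcal F\subset\mathcal F_2$, and let $\mathcal Q$ be its fraction field. An element $h\in\mathcal F_2$ lies in $\mathcal R$ exactly when $h(x,\cdot)$ lies in a fixed finite-dimensional subspace of $\mathcal F$ for almost all $x$.

The *rank* of $h\in\mathcal R$ is its tensor rank. Derivations of $K$ act pointwise on $\mathcal F_2$ and preserve $\mathcal R$ and $\mathcal Q$. We have
$$\operatorname{rk}(hh')\le\operatorname{rk}h\cdot\operatorname{rk}h',\qquad \operatorname{rk}(\partial h)\le2\operatorname{rk}h. \tag{3}$$

Suppose we are given $G:X\times X\to K$ and derivations $\partial_z$ of $K$, for $z\in X$, satisfying (2). Define $a_l,b_l\in\mathcal F$ and $a,b\in\mathcal F_2$ by
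$$a_l(y)=G_{yl},\quad b_l(y)=G_{ly},\qquad a(x,y)=G_{yx},\quad b(x,y)=G_{xy}.$$

**Proposition 8.** Suppose that $a,b\notin\mathcal R$. Then for every $s$ there is $S\subset X$ of size $s$ such that
$$\sum_{l,m\in S}\theta_{lm}b_la_m\neq0\quad\text{in }\mathcal F$$
whenever $\theta_{lm}\in K$ and some $\theta_{ii}\ne0$.

*Proof.* Suppose this fails for some $s$. Step 1 shows that, after changing $a$ and $b$ by elements of $\mathcal R$, their product lies in $\mathcal R$. Steps 2–4 show that $a$ and $b$ lie in $\mathcal Q$ and that every pole of $a$ is a pole of $b$. Step 5 derives the contradiction.

**Step 1. There are $u\in a+\mathcal R$ and $v\in b+\mathcal R$ with $uv\in\mathcal R$.**

For every tuple $(l_1,\dots,l_s)$ there is $i$ such that
$$a_{l_i}b_{l_i}\in\operatorname{span}_K\{a_{l_g}b_{l_h}:(g,h)\ne(i,i)\}. \tag{4}$$
Hence, for some fixed $i$, (4) holds for almost all $l_1$, …, for almost all $l_s$.

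We may reorder these quantifiers. Indeed, (4) is a Boolean combination of statements that some $d$ of the products are dependent. By (F2), each such statement asserts the vanishing of a finite sum of products $h_1(l_1)\cdots h_s(l_s)$, where $h_g:X\to\mathcal F_d$. Now apply (F1) with $\mathcal F_d$ in place of $K$.

So put $l_i$ last and fix the other indices suitably. We obtain a finite-dimensional $W\subset\mathcal F$ such that, for almost all $x$,
$$a_xb_x=g_xa_x+g'_xb_x+g''_x\qquad\text{with }g_x,g'_x,g''_x\in W.$$
The coefficients define $g,g',g''\in\mathcal R$, and $(a-g')(b-g)=g''+gg'$. Take $u=a-g'$ and $v=b-g$.

**Step 2. A consequence of bounded rank.**

Let $\mathfrak D$ be the $K$-span of the $\partial_z$. By (2),
$$\partial_zb=-a_z\otimes b_z,\qquad\partial_za=-b_z\otimes a_z. \tag{5}$$
So, for $\partial\in\mathfrak D$, the elements $\partial a$ and $\partial b$ lie in $\mathcal R$ and are transposes of each other.

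Define
$$I_a=\{\Phi\in\mathcal R:\Phi a\in\mathcal R\},\qquad I_b=\{\Phi\in\mathcal R:\Phi b\in\mathcal R\}.$$
These are proper ideals. Let $\mathcal F$ act on $\mathcal R$ and $\mathcal F_2$ through the first variable.

*Claim.* If $\Psi=\sum_e\phi_e\otimes\psi_e\in\mathcal R$ and the rank of $\Psi\,\partial b$ is bounded for $\partial\in\mathfrak D$, then
$$\sum_e(1\otimes\phi_e)\otimes(1\otimes\psi_e)=0\quad\text{in }(\mathcal R/I_a)\otimes_{\mathcal F}(\mathcal R/I_b). \tag{6}$$

We begin with an argument of Flanders [6]. In the linear space $\{\Psi\,\partial b:\partial\in\mathfrak D\}$, choose $h_0$ of maximal rank. Choose a finite-dimensional $W$ with $h_0\in W\otimes W$.

Every $h$ in this space vanishes in $(\mathcal F/W)^{\otimes2}$. Otherwise there are functionals $\pi,\pi'$ killing $W$ with $(\pi\otimes\pi')h\ne0$. Border a maximal nonsingular minor of $h_0$ by $\pi$ and $\pi'$. The corresponding minor of $h_0+\tau h$ has a nonzero linear term in $\tau$. As $K$ is infinite, this contradicts maximality.

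In particular, for every $z$,
$$\sum_e\phi_ea_z\otimes\psi_eb_z=0\quad\text{in }(\mathcal F/W)^{\otimes2}.$$

Take the ultrapower in $z$. The ultrapower of $\mathcal F/W$ is the $\mathcal F$-vector space $N=\mathcal F_2/(\mathcal F\otimes W)$. Finitely many elements of $N$ are $\mathcal F$-independent exactly when their values are $K$-independent for almost all $z$. So the identity persists in $N\otimes_{\mathcal F}N$. Passing to a quotient gives
$$\sum_e(1\otimes\phi_e)a\otimes(1\otimes\psi_e)b=0\quad\text{in }(\mathcal F_2/\mathcal R)\otimes_{\mathcal F}(\mathcal F_2/\mathcal R).$$
Multiplication by $a$ and by $b$ embeds $\mathcal R/I_a$ and $\mathcal R/I_b$ in $\mathcal F_2/\mathcal R$. Tensor products over a field preserve injections, so (6) follows.

**Step 3. Both $a$ and $b$ lie in $\mathcal Q$.**

Put $\rho=uv$, a nonzero element of $\mathcal R$. If one of $a,b$ lies in $\mathcal Q$, so does the other. Suppose that neither does. Then $I_a=I_b=0$. By (6), there is no $\Psi\ne0$ for which $\Psi\,\partial b$ has bounded rank.

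Since $a,b\notin\mathcal R$, we can choose arbitrarily many indices $z$ such that the $a_z$ are independent and the $b_z$ are independent. By (5), the rank of $\partial a$ is unbounded on $\mathfrak D$. By (3), the rank of $\partial(u-a)$ is bounded. So $\partial u\neq0$ for some $\partial\in\mathfrak D$.

Differentiating $uv=\rho$ and multiplying by $v$ gives
$$(\partial u)v^2-(\partial\rho)v+\rho\,\partial v=0.$$
The coefficients lie in $\mathcal R$. Hence $b$ is quadratic over $\mathcal Q$, say
$$b^2+\beta b+\gamma=0,\qquad\beta,\gamma\in\mathcal Q.$$
Differentiate this equation and use the independence of $1,b$ over $\mathcal Q$. For all $\partial\in\mathfrak D$ we get
$$2\,\partial b=-\partial\beta,\qquad\beta\,\partial b=-\partial\gamma.$$

Choose $0\ne h\in\mathcal R$ with $h\beta,h\gamma\in\mathcal R$. By (3) and the quotient rule, $h^2\partial\beta$ and $h^2\partial\gamma$ have bounded rank. Taking $\Psi=2h^2$ and $\Psi=\beta h^2$ shows that $K$ has characteristic $2$ and that $\beta=0$.

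But then $(hb)^2\in\mathcal R$. Independent elements of $\mathcal F$ have independent squares, so $hb\in\mathcal R$. This contradicts $b\notin\mathcal Q$.

**Step 4. We have $I_b\subset\sqrt{I_a}$.**

Let $\Omega/K$ be algebraically closed, of transcendence degree greater than $|\mathcal F|$. Let $\Sigma$ be the set of $K$-embeddings $\mathcal F\to\Omega$. The group $\mathrm{Aut}(\Omega/K)$ is transitive on $\Sigma$. Every prime ideal of $\mathcal R$ is the kernel of an evaluation
$$\Phi\longmapsto\Phi(\zeta,\xi):=(\zeta\otimes\xi)(\Phi)\in\Omega,\qquad\zeta,\xi\in\Sigma.$$
Put
$$A(\zeta)=\{\xi\in\Sigma:I_a\text{ vanishes at }(\zeta,\xi)\},\qquad B(\zeta)=\{\eta\in\Sigma:I_b\text{ vanishes at }(\zeta,\eta)\}.$$
The ideals are proper, so by transitivity all these sets are nonempty. We claim that
$$\xi\in A(\zeta),\ \eta\in B(\zeta)\quad\Longrightarrow\quad\eta\in B(\xi),\ \xi\in A(\eta). \tag{7}$$

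For $\Phi\in I_b$, the element $\Phi^2\partial b=\Phi\,\partial(\Phi b)-(\Phi b)\,\partial\Phi$ has bounded rank by (3). Apply (6) with $\Psi=\Phi^2$, and evaluate the two factors at $(\zeta,\xi)$ and $(\zeta,\eta)$. This gives $\Phi(\xi,\eta)^2=0$.

For $\Phi\in I_a$, the element $\Phi^2\partial a$ has bounded rank, and so does its transpose $(\Phi^{\mathsf T})^2\partial b$. The same argument gives $\Phi(\eta,\xi)^2=0$. This proves (7).

Now fix $\Phi=\sum_{e=1}^d\phi_e\otimes\psi_e\in I_b$. Put
$$\psi(\eta)=(\eta(\psi_e))_e\in\Omega^d,\qquad V(\zeta)=\operatorname{span}_\Omega\{\psi(\eta):\eta\in B(\zeta)\}.$$
By transitivity, $\dim V(\zeta)$ does not depend on $\zeta$. If $\xi\in A(\zeta)$, then (7) gives $B(\zeta)\subset B(\xi)$. Hence
$$\xi\in A(\zeta)\quad\Longrightarrow\quad V(\xi)=V(\zeta). \tag{8}$$

Take any $\zeta$, any $\xi\in A(\zeta)$ and any $\eta\in B(\zeta)$. By (7) and (8),
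$$\psi(\eta)\in V(\zeta)=V(\xi)=V(\eta).$$
By transitivity, $\psi(\omega)\in V(\omega)$ for every $\omega\in\Sigma$.

So whenever $\xi\in A(\zeta)$, we have $\psi(\xi)\in V(\xi)=V(\zeta)$. The linear form with coefficients $\zeta(\phi_e)$ kills $V(\zeta)$, and therefore $\Phi(\zeta,\xi)=0$. Thus $\Phi$ lies in every prime ideal containing $I_a$.

**Step 5. The contradiction.**

Choose a finitely generated subextension $\mathcal F_0$ of $\mathcal F/K$ such that $\mathcal R_0=\mathcal F_0\otimes\mathcal F_0$ contains $uv$ and its fraction field contains $u$ and $v$.

Since $\mathcal F_0/K$ is separable, the domain $\mathcal R_0$ is a localization of a smooth $K$-algebra. It is therefore Noetherian and normal. Also, $\mathcal R$ is a free $\mathcal R_0$-module with a basis containing $1$, so $\mathcal R\cap\operatorname{Frac}\mathcal R_0=\mathcal R_0$.

As $u\notin\mathcal R_0$, there is a height-one prime $\mathfrak p$ with $\operatorname{ord}_{\mathfrak p}u<0$. Since $uv\in\mathcal R_0$, we have $\operatorname{ord}_{\mathfrak p}v>0$. So $\Phi v\in\mathcal R_0$ for some $\Phi\in\mathcal R_0\setminus\mathfrak p$.

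Then $\Phi\in I_b$, and Step 4 gives $\Phi^m\in I_a$ for some $m$. Hence $\Phi^mu\in\mathcal R_0$, which contradicts $\operatorname{ord}_{\mathfrak p}u<0$. ∎

## 6. Cuts of bounded rank

We return to Dickson matrices. For $J\subset\mathbb Z_n$, let $W_J$ be the space of row vectors $w$ over $L$ such that both $w$ and $wM$ are supported on $J$. Then
$$\dim W_J=|J|-\lambda(J).$$
Since $W_J\cap W_{J'}=W_{J\cap J'}$ and $W_J+W_{J'}\subset W_{J\cup J'}$, we have
$$\lambda(J\cap J')+\lambda(J\cup J')\le\lambda(J)+\lambda(J'). \tag{9}$$
By (1), shifting a vector by $x$ and raising its entries to the power $q^x$ maps $W_J$ onto $W_{J+x}$. So $\lambda$ is translation invariant.

Let $e\ne0$ and $\sigma(u)=u^{q^e}$. If $J\subset\{0,e,\dots,de\}$ with $d<n$, then by (1) each nonzero $w\in W_J$ gives a relation
$$P_w\circ f=Q_w. \tag{10}$$
Here $P_w\ne0$ and $Q_w$ are the $\sigma$-polynomials of degree at most $d$ whose coefficients are the entries of $w$ and $wM$.

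Now consider a sequence of triples $(n,q,f)$, with $n$ prime and tending to infinity. Fix a nonprincipal ultrafilter $\mathcal V$ on the index set. "Most members" refers to $\mathcal V$. The ultraproduct $X$ of the groups $\mathbb Z_n$ is a $\mathbb Q$-vector space. Its finite subsets correspond to sequences of subsets of bounded size.

**Proposition 9.** Suppose that every member satisfies $\dim\ker(f+c)\le3n/4$ for all $c\in L$. Suppose also that, for some $r$:

$(*)$ for every $N$, most members have a set $J$ with $\lambda(J)\le r$ and $N\le|J|\le n-N$.

Then there is $d$ such that most members satisfy a relation (10) of degree at most $d$.

*Proof.* We use minimal fragments, as in Hamidoune's isoperimetric method [8].

It suffices to show that $W_I\ne0$ for some $I=\{0,e,\dots,de\}$ with $e\neq 0$ and $d$ bounded. This is equivalent to having $\lambda\le d$ on all progressions with difference $e$. Indeed, the shifts of a nonzero vector of $W_I$ give $m-d$ independent vectors of $W_{I'}$ for each such progression $I'$ with $m>d$ terms. The converse follows from $|I|=d+1$.

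The complement of a progression is a progression with the same difference. So this goal is unchanged if $M$ is replaced by the Dickson matrix $M^{\mathsf T}$, which replaces $\lambda(J)$ by $\lambda(J^c)$. The hypotheses are also unchanged.

Take $r$ minimal in $(*)$. In each member, choose a set with $\lambda(J)\le r$ maximizing $\min(|J|,n-|J|)$. Transposing where necessary, assume that $|J|\le n/2$. By minimality of $r$, there is $N_0>r$ such that most members satisfy
$$\lambda(J)\ge r\quad\text{whenever }N_0\le|J|\le n-N_0.$$

Call $J$ a *fragment* if $\lambda(J)=r$ and $N_0\le|J|\le n/2$. By (9), if two fragments share at least $N_0$ elements, then their intersection and their union both have cut rank $r$.

**Step 1. There is a fragment of bounded size with at least $N=N_0+r$ elements.**

Let $J$ be a smallest fragment with $|J|\ge N$. Every proper subset of $J$ with at least $N$ elements has cut rank at least $r+1$. For $x\neq0$ we have $J+x\ne J$, and so $|J\cap(J+x)|<N$. Hence
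$$\sum_x|J\cap(J+x)|^2\le N|J|^2.$$
The left side counts solutions of $x_1+x_2=x_3+x_4$ in $J$. By Cauchy–Schwarz, $|J+J|\ge|J|^2/N$.

For an upper bound, choose $T\subset J$ of size $N$. By (9), $\lambda(J+T)\le Nr$. Starting from $J+T$, adjoin the translates $J+y$, for $y\in J$, one at a time. Skip any translate that is already covered.

Each adjoined translate meets the current set in a proper subset of itself that contains $T+y$. By (9), adjoining it lowers the cut rank by at least one. So at most $Nr$ translates are adjoined, and $|J+J|\le N(r+1)|J|$. Therefore $|J|\le N^2(r+1)$.

**Step 2. Some nonzero translate of $J$ meets $J$ in at least $N_0$ elements.**

Since $|J|$ is bounded, Dirichlet's simultaneous approximation theorem applies for large $n$. After a translation, it gives $J\subset\{0,e,\dots,de\}$ for some $e\ne0$ and $d\le n/5$.

Fix $0\ne w_0\in W_J$. Replacing $f$ by $f+c$ leaves $W_J$ unchanged and replaces $Q_w$ by $Q_w+P_w\circ c$. Choose $c$ so that $\deg Q_{w_0}\ne\deg P_{w_0}$, cancelling the leading term if necessary. For $w\ne0$ we have $Q_w\ne0$. Otherwise $f+c$ would have rank at most $n/5$, contrary to the hypothesis.

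Let $0\ne w\in W_J$. Counting dimensions gives nonzero $\sigma$-polynomials $R,R'$ of degree at most $d$ with $RP_w=R'P_{w_0}$. By (10), $RQ_w=R'Q_{w_0}$ as maps. The degrees are less than $n$, so this is an equality of $\sigma$-polynomials. Thus
$$h=\deg Q_w-\deg P_w$$
is a nonzero integer independent of $w$, with $|h|\le d$.

The degrees $\deg P_w$ take $\dim W_J\ge N_0$ different values. For each such value $i$, both $ie$ and $(i+h)e$ lie in $J$. So $|J\cap(J+he)|\ge N_0$.

**Step 3. Some fragment lies in a progression of bounded length.**

Work in $X$, and call a finite subset a fragment if it is one in most members. By Steps 1 and 2, there are $e\ne0$ and a finite fragment $J$ with $|J\cap(J+e)|\ge N_0$. Keep $e$ fixed, and choose such a $J$ meeting as few cosets of $\mathbb Qe$ as possible. Taking unions repeatedly shows that
$$J'=J+\{0,e,\dots,N_0e\}$$
is a fragment.

Suppose that $x,y\in J$ lie in different cosets. The set $J''=J'\cap(J'+x-y)$ contains $x+\{0,e,\dots,N_0e\}$. So it is a fragment with $|J''\cap(J''+e)|\ge N_0$. It meets fewer cosets than $J$, because a nonempty finite subset of $X/\mathbb Qe$ is not invariant under a nonzero translation. This contradicts the choice of $J$.

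So $J$ lies in one coset. Clearing denominators, a translate of $J$ lies in $\{0,e',\dots,de'\}$ for some $e'\neq0$ and some fixed $d$. Finally, $W_J\ne0$ because $|J|>r$. ∎

## 7. Proof of Theorem 2

Suppose that the theorem fails for some $j$. For each $\nu\in\mathbb N$, choose a counterexample $(n,q,f)$ with $C=\nu$. Both conclusions become weaker as $C$ grows. So it suffices to show that most members satisfy (a) or (b) with one fixed constant.

Form the ultraproducts, along $\mathcal V$, of the groups $\mathbb Z_n$, the fields $K$, the matrices $G$ and the derivations $\partial_z$. We obtain $X$, $K$, $G$ and $(\partial_z)_{z\in X}$ satisfying (2).

Consider the subsets of $X$ represented by sequences $A_\nu\subset\mathbb Z_n$ with $\lim_{\mathcal V}|A_\nu|/n=1$. They generate a proper filter containing all cofinite sets. Extend it to an ultrafilter $\mathcal U$, and use the notation of Section 5.

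**Case 1: $a\in\mathcal R$ or $b\in\mathcal R$.** Suppose that $a\in\mathcal R$. Then infinitely many $a_l$ lie in a subspace of $\mathcal F$ of some finite dimension $r$. Given $N$, choose a set $B$ of $N$ such indices. For almost all $x$, the row $(G_{xl})_{l\in B}$ lies in a fixed space of dimension at most $r$. Choose a set $A$ of $N$ such $x$, disjoint from $B$.

Then $\operatorname{rk}G_{A,B}\le r$, and the same holds in most members. By Lemma 4, condition $(*)$ holds. If $b\in\mathcal R$, argue in the same way with $G_{B,A}$. Proposition 9 now gives (b), with a fixed constant, for most members.

**Case 2: $a,b\notin\mathcal R$.** Let $S\subset X$ be the set of size $s(j)$ given by Proposition 8. Represent it by sets $S_\nu\subset\mathbb Z_n$. In each member, choose a matrix $\theta$ with a nonzero diagonal entry that minimizes
$$m_\nu=\#\Big\{z\notin S_\nu:\sum_{l,m\in S_\nu}\theta_{lm}G_{lz}G_{zm}\ne0\Big\}.$$

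Suppose that $\lim_{\mathcal V}m_\nu/n=0$. Then the ultraproduct of these matrices has a nonzero diagonal entry and satisfies $\sum\theta_{lm}b_la_m=0$ in $\mathcal F$. This contradicts the choice of $S$.

So there is $\varepsilon>0$ such that $S_\nu$ is $\varepsilon$-free for most members. Proposition 7 gives (a), with a fixed constant, for most members.

Both cases contradict the choice of the sequence. This proves Theorem 2, and with it Theorem 1 and Corollary 3. ∎

## References

[1] C. Bachoc, O. Serra, G. Zémor, *An analogue of Vosper's theorem for extension fields*, Math. Proc. Cambridge Philos. Soc. 163 (2017).

[2] D. Bartoli, Y. Zhou, *Exceptional scattered polynomials*, J. Algebra 509 (2018).

[3] A. Cafure, G. Matera, *Improved explicit estimates on the number of solutions of equations over a finite field*, Finite Fields Appl. 12 (2006).

[4] C. Castello, H. Gluesing-Luerssen, O. Polverino, F. Zullo, *Quasi-optimal cyclic orbit codes*, arXiv:2501.03802.

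[6] H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. 37 (1962).

[7] H. Gluesing-Luerssen, K. Morrison, C. Troha, *Cyclic orbit codes and stabilizer subfields*, Adv. Math. Commun. 9 (2015).

[8] Y. O. Hamidoune, *An isoperimetric method in additive theory*, J. Algebra 179 (1996).

[9] J. Heintz, *Definability and fast quantifier elimination in algebraically closed fields*, Theoret. Comput. Sci. 24 (1983).

[11] G. Longobardi, V. Pepe, *The classification of maximum scattered linear sets of* $\mathrm{PG}(1,q^5)$, arXiv:2609.35617.

[12] G. Menichetti, *n-Dimensional algebras over a field with a cyclic extension of degree n*, Geom. Dedicata 63 (1996).

[13] R. M. Roth, N. Raviv, I. Tamo, *Construction of Sidon spaces with applications to coding*, IEEE Trans. Inform. Theory 64 (2018).

[14] A.-L. Trautmann, F. Manganiello, M. Braun, J. Rosenthal, *Cyclic orbit codes*, IEEE Trans. Inform. Theory 59 (2013).
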